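\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gpb}{\textsc{Group-PB}\xspace}
\newcommand{\mgpb}{\textsc{Max-Group-PB}\xspace}
\newcommand{\cs}{\textsc{Column Sums}\xspace}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\medskip}

\title{The Complexity of Participatory Budgeting with Few Project Groups}
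\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider approval-based participatory budgeting in which each of $g$ possibly overlapping groups of projects has its own budget. Jain, Sornat, Talmon and Zehavi gave an exact algorithm with exponent $2^g$ and an approximation scheme that is doubly exponential in $g$, and asked whether the problem is fixed-parameter tractable in $g$. We show, with no complexity hypothesis, that the optimal exponent is within a constant factor of that of $k$-SUM for $k=2^g$. With unary costs, the problem is \Wone-hard, and $2k$ groups suffice to encode $k$-\textsc{Clique}. We also give a $(1+\epsilon)$-approximation in time $2^{\Oh(\epsilon^{-2}g\log^2(g/\epsilon))}$ times a fixed polynomial, whose dependence on $g$ is optimal up to the logarithmic factors unless $\FPT=\Wone$.
\end{abstract}

\section{Introduction}

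In participatory budgeting (PB), voters approve projects, and the organizer funds a bundle of projects that fits a budget. An organizer may also want to cap the spending on each district or theme. Jain \textit{et al.}~\cite{JSTZ} modeled such caps by the following problem. Here $a(p)$, the \emph{score} of a project $p$, is the number of voters who approve it, and functions on projects are extended to sets by summation.

\defproblem{\gpb}
{A set $P$ of $m$ projects with costs $c\colon P\to\mathbb{N}$, the approval ballots of $n$ voters, a family $\calF\subseteq 2^P$ of $g$ groups with budgets $b\colon\calF\to\mathbb{N}$, a global budget $B$, and a target utility $u$.}
{Is there a bundle $X\subseteq P$ with $a(X)\ge u$, $c(X)\le B$, and $c(X\cap F)\le b(F)$ for all $F\in\calF$?}

A bundle that respects all budgets is \emph{feasible}. In \mgpb we seek a feasible bundle of maximum utility $a(X)$.

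\begin{example}\label{ex}
Let $p_1,\dots,p_4$ have costs $1,2,2,3$ and scores $1,4,2,3$. Let $F_1=\{p_1,p_2\}$ and $F_2=\{p_2,p_3,p_4\}$ have budgets $3$ and $4$, and let $B=u=7$. The utility of any bundle equals its spending in $F_1$ plus its spending in $F_2$. So a solution must exhaust both group budgets, as $\{p_1,p_2,p_3\}$ does.
\end{example}

The \emph{type} of a project is the set of groups that contain it. By trying all ways of dividing the utility among the $2^g$ types, Jain \textit{et al.}\ solve \gpb in time $(u+1)^{2^g}|\calI|^{\Oh(1)}$, where $|\calI|$ is the input size. Their main open question is whether \gpb is \FPT{} wrt.\ $g$. They prove \Wone-hardness for a more general problem, in which each group also has a utility requirement.

\subsection{Our Contribution}

Our main result is that \gpb with $g$ groups lies between $2^{g-4}$-SUM and $2^g$-SUM, with lists of length proportional to $u$ (Theorems~\ref{thm:from} and~\ref{thm:to}). Its optimal exponent is therefore that of $2^g$-SUM, up to a constant factor (Theorem~\ref{thm:main}). In particular, the exponent $2^g$ can be improved to $o(2^g)$ \emph{if and only if} the exponent of $k$-SUM can be improved to $o(k)$.

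That reduction uses large costs. For unary costs, dynamic programming gives exponent $\Oh(g)$. We show that this case is still \Wone-hard, and that exponent $o(g)$ would give exponent $o(k)$ for $k$-\textsc{Clique} (Theorem~\ref{thm:unary}).

We then reduce the dependence on $g$ in the approximation scheme of~\cite{JSTZ} from doubly exponential to $2^{\Oh(g\log^2 g)}$ (Theorem~\ref{thm:scheme}), which is nearly optimal (Theorem~\ref{thm:schemelb}). Finally, we show that the known polynomial-time ratio $g+2$ is nearly optimal too (Theorem~\ref{thm:ratio}). Table~\ref{tab} compares these results with those of~\cite{JSTZ}.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Question} & \textbf{Jain \textit{et al.}} & \textbf{This paper} & \textbf{Reference}\\
\midrule
Optimal exponent & $\Oh(2^g)$ & $\Theta(\text{exponent of $2^g$-SUM})$ & Theorem~\ref{thm:main}\\
Parameter $g$, unary costs & open & \Wone-hard & Theorem~\ref{thm:unary}\\
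Scheme, fixed $\epsilon$ & $2^{\Oh(4^g)}$ & $2^{\Oh(g\log^2 g)}$ & Theorem~\ref{thm:scheme}\\
PTAS for $g$ up to & $\Theta(\log\log m)$ & $\Theta(\log m/(\log\log m)^2)$ & Corollary~\ref{cor:ptas}\\
\NP-hard ratio & $g^{1/2-\epsilon}$ & $g^{1-\epsilon}$ & Theorem~\ref{thm:ratio}\\
\bottomrule
\end{tabular}
\caption{Complexity of \gpb and \mgpb in terms of the number $g$ of groups.}\label{tab}
\end{table}

\paragraph{Initial Observations.}
Let $b_{\max}=\max_F b(F)$. Scan the projects, and store the least total cost for each utility value and each vector of spendings in the groups. This solves \gpb in time $(b_{\max}+1)^g|\calI|^{\Oh(1)}$. Hence the problem is \FPT{} wrt.\ $g+b_{\max}$, a case left open in~\cite{JSTZ}.

\paragraph{Road Map.}
Section~\ref{sec:sat} isolates the mechanism of Example~\ref{ex}. Section~\ref{sec:unary} treats unary costs, and Section~\ref{sec:ksum} proves the equivalence with $k$-SUM. Section~\ref{sec:apx} is about approximation, and Section~\ref{sec:outlook} lists what remains open.

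\subsection{Related Work}

The closest work besides~\cite{JSTZ} is that of Doron-Arad, Grandoni and Kulik~\cite{DGK} on unsplittable flow on a path with $g$ edges. In our terms, the groups are linearly ordered, every type is an interval, and scores may be binary numbers. They give parameterized approximation schemes, and exclude one with running time $f(g)(|\calI|/\epsilon)^{\Oh(1)}$ unless $\FPT=\Wone$. By standard rounding of the scores, their result already implies that \gpb with \emph{binary} costs is not \FPT{} wrt.\ $g$ under the same assumption. We have not seen this consequence recorded, but the credit for it is theirs. Such instances have only $\Oh(g^2)$ types, so they cannot force an exponent beyond $\Oh(g^2)$.

\gpb is a special case of $(g+1)$-dimensional knapsack. Lower bounds for that problem~\cite{KS,DKM,BDW} use items whose nonzero sizes differ between dimensions, which \gpb does not allow. Bringmann, Kulik and W\k{e}grzycki~\cite{BKW} give the fastest approximation scheme for $d$ dimensions, with exponent $(d-1)/(2\epsilon)+\Oh(d)$, and prove an equivalence between approximating the two-dimensional case and $k$-SUM. They also report recently claimed refutations of the Exponential Time Hypothesis. None of our statements relies on that hypothesis.

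We borrow several tools. Taking profit to be total size, so as to force equalities, is a familiar device (see, e.g.,~\cite{BDW}). Testing many numbers for equality through their sum and their sum of squares goes back to Behrend~\cite{Beh}; see~\cite{ALW} for its use with $k$-SUM. Encoding an equation by a number and its complement is as in~\cite{KS}, and our coprime moduli are those of G\"odel's $\beta$-function. Replacing an inequality by few equations follows~\cite{VW,NLZ}. The approximation scheme combines color-coding~\cite{AYZ,NSS}, LP rounding of low-profit items~\cite{FC}, and maximum-entropy duality (see, e.g.,~\cite{SV}).

\subsection{Preliminaries}

Let $[k]=\{1,\dots,k\}$. Logarithms are binary. For parameterized complexity we refer to~\cite{book}. Ballots are listed explicitly, and numbers are binary unless stated otherwise. As in~\cite{JSTZ}, we assume $b_{\max}\le B$; we may also assume $u\le nm$.

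Any scores in $[n]$ can be realized by $n$ voters, where voter $i$ approves the projects of score at least $i$. Our reductions therefore specify only the scores. The \emph{layerwidth} of $\calF$ is the least number of subfamilies of pairwise disjoint groups that cover $\calF$. Instances of layerwidth $1$ are solvable in polynomial time~\cite{JSTZ}.

In \emph{$k$-SUM} we are given $k$ lists of $M$ nonnegative integers and a target $T$. The question is whether one can pick one entry from each list so that their sum is $T$. Entries may repeat, so shorter nonempty lists can be padded. For both $k$-SUM and \gpb, we write $L$ for the largest bit length of an input number.

\section{Saturated Budgets}\label{sec:sat}

Our exact reductions use the single utility requirement to turn all group budgets into equations.

\begin{lemma}\label{lem:sat}
Let $w\colon P\to\mathbb{N}$ and $\beta\colon\calF\to\mathbb{N}$. Suppose that positive numbers $\kappa$ and $(\lambda_F)_{F\in\calF}$ satisfy
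\[
w(p)\sum_{F\ni p}\lambda_F=\kappa\,a(p)\quad\text{for all }p\in P,
\qquad\text{and}\qquad \sum_{F\in\calF}\lambda_F\beta(F)=\kappa u .
\]
Let $X$ satisfy $w(X\cap F)\le\beta(F)$ for all $F\in\calF$. Then $a(X)\ge u$ if and only if all these inequalities are equalities.
\end{lemma}
\begin{proof}
We have $\kappa(u-a(X))=\sum_F\lambda_F\bigl(\beta(F)-w(X\cap F)\bigr)$, and every term on the right is nonnegative.
\end{proof}

\section{Intractability with Unary Costs}\label{sec:unary}

\begin{theorem}\label{thm:unary}
\gpb is \Wone-hard wrt.\ $g$, even for layerwidth $2$ and with all numbers in unary. Moreover, fix $k$, and suppose that such instances with $2k$ groups can be solved in time $\Oh(|\calI|^e)$, where $e\ge1$. Then $k$-\textsc{Clique} on $M$ vertices, and $k$-SUM with numbers below $M^k$, can be solved in time $\Oh(M^{Ce})$, where $C$ is an absolute constant.
\end{theorem}

We handle both problems through a common generalization.

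\defproblem{\cs}
{Integers $k,M\ge2$, tables $\varphi_{ij}\colon[M]^2\to\{0,\dots,M-1\}$ for $i,j\in[k]$, and targets $t_1,\dots,t_k\in\{0,\dots,kM-1\}$.}
{Are there $x_1,\dots,x_k,y_1,\dots,y_k\in[M]$ with $\sum_{i=1}^k\varphi_{ij}(x_i,y_j)=t_j$ for all $j\in[k]$?}

\begin{lemma}\label{lem:cs}
\cs reduces in time $(2^kM)^{\Oh(1)}$ to \gpb with $2k$ groups, layerwidth $2$, and all numbers in unary.
\end{lemma}
\begin{proof}
Let $Z=k2^kM^2+1$ and $W=Z^7$. Write $\langle z_6,\dots,z_0\rangle$ for the number with these digits in base $Z$. We create $k$ \emph{row} groups and $k$ \emph{column} groups, each with budget $4W+1$.

For all $i,j\in[k]$ and $x,y\in[M]$, we create a \emph{cell project} $p(i,j,x,y)$, which belongs to row $i$ and column $j$. Its \emph{weight} is
\[
\langle 1,\;2^{j-1},\;x,\;x^2,\;y,\;y^2,\;\varphi_{ij}(x,y)\rangle ,
\]
and its cost is twice its weight. Adding at most $k$ weights causes no carries.

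Call a number $\tau<W$ \emph{admissible} for a row if it has the form $\langle k,2^k-1,kx,kx^2,*,*,*\rangle$ with $x\in[M]$, where $*$ is any digit. Call it admissible for column $j$ if it has the form $\langle k,*,*,*,ky,ky^2,t_j\rangle$ with $y\in[M]$. For each group $F$ and each $\tau$ admissible for $F$, we create a \emph{filler} of cost $4W+1-2\tau$ that belongs only to $F$.

The score of a project is its cost times the number of groups that contain it. We set $u=B=2k(4W+1)$, so the group budgets imply the global one. Rows are pairwise disjoint, and so are columns. All numbers, as well as $n$ and $m$, are at most $(2^kM)^{\Oh(1)}$.

By Lemma~\ref{lem:sat} with $w=c$, $\beta=b$ and $\kappa=\lambda_F=1$, a bundle is a solution if and only if it spends exactly $4W+1$ in every group. Cell projects have even cost, and each filler costs more than half of the budget. So a solution contains exactly one filler of each group. Consequently, a set of cell projects extends to a solution if and only if its total weight in every group is admissible.

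\textbf{Correctness:} If $(x_i),(y_j)$ solve \cs, then the projects $p(i,j,x_i,y_j)$ have admissible total weight in every group.

\textbf{Soundness:} Take a set of cell projects with admissible totals. Each weight is at least $Z^6$, and each admissible number is less than $(k+1)Z^6$. So each group contains at most $k$ chosen projects, and there are no carries. By the leading digit, it contains exactly $k$.

In row $i$, the next digit gives $k$ powers of two with sum $2^k-1$. If two of them were equal, their total would have fewer than $k$ ones in binary. Hence exactly one project is chosen in each cell $(i,j)$, say $p(i,j,x_{ij},y_{ij})$. For some $x_i\in[M]$ we have $\sum_j x_{ij}=kx_i$ and $\sum_j x_{ij}^2=kx_i^2$. Thus $\sum_j(x_{ij}-x_i)^2=0$, and $x_{ij}=x_i$ for all $j$. In the same way, column $j$ has a value $y_j$ with $y_{ij}=y_j$ for all $i$. Its last digit now reads $\sum_i\varphi_{ij}(x_i,y_j)=t_j$.
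\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unary}]
Given a graph on $[M]$, let $\varphi_{ij}(x,y)=0$ if $i=j$ and $x=y$, or if $i\ne j$ and $xy$ is an edge. Otherwise let $\varphi_{ij}(x,y)=1$. With all targets equal to $0$, the solutions are the ordered $k$-cliques. Since $k$-\textsc{Clique} is \Wone-hard, Lemma~\ref{lem:cs} gives both the hardness and the claim about $k$-\textsc{Clique}.

For $k$-SUM, let $\varphi_{ij}(x,y)$ be the coefficient of $M^{j-1}$ in the base-$M$ expansion of the $x$-th entry of the $i$-th list. We try all target vectors with $\sum_j t_jM^{j-1}=T$. There are at most $k^k$ of them, because $t_1,\dots,t_{j-1}$ determine $t_j$ modulo $M$.
\end{proof}

\section{Equivalence with $k$-SUM}\label{sec:ksum}

Let $\sigma(k)$ be the infimum of all $e\ge1$ such that $k$-SUM can be solved in time $\Oh(M^eL^C)$ for some constant $C$. Let $\gamma(g)$ be the infimum of all $e\ge1$ such that \gpb with $g$ groups can be solved in time $\Oh((n+m)^eL^C)$ for some constant $C$. The constants may depend on $k$ and $g$, respectively. The best known upper bounds on $\sigma(k)$ are $k/2\pm\Oh(1)$; see~\cite{BKW}.

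\begin{theorem}\label{thm:main}
For every $g\ge4$ we have $\frac1{32}\,\sigma(2^g)\le\gamma(g)\le3\,\sigma(2^g)$.
\end{theorem}

We give a reduction in each direction and then combine them.

\subsection{From $k$-SUM to Group-PB}

We represent each list by a block of projects. Giving each block its own groups would require $g\ge k$. Instead, all blocks share four groups, and we measure the costs of each block in a different unit. The units are chosen so that one equation on the total spending splits into $k$ equations, one for each block. The remaining $\log k$ groups make Lemma~\ref{lem:sat} applicable although the scores are small.

\begin{theorem}\label{thm:from}
Let $g\ge4$ and $k=2^{g-4}$. An instance of $k$-SUM can be transformed, in time polynomial in $k$, $M$ and $L$, into an equivalent instance of \gpb with $g$ groups, $n=5M$, $m=4kM$, $u=16kM$, and numbers of $\Oh(L+k^2\log(2kM))$ bits. For fixed $g$, the time is $M^2(L+\log M)^{\Oh(1)}$.
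\end{theorem}
\begin{proof}
Index the lists by $j\in\{0,\dots,k-1\}$, and let $s_j(1),\dots,s_j(M)$ be the entries of list $j$. Let $S=2^L$, so all entries and $T$ are less than $S$. Define
\[
Q=8M^2\,k!,\qquad q_j=1+(j+1)Q,\qquad D=\prod_j q_j,\qquad \alpha_j=D/q_j,\qquad K=kS+1 .
\]
The numbers $q_j$ are pairwise coprime. Indeed, for $i<j$, a prime dividing $q_i$ and $q_j$ divides $(j-i)Q$. As $j-i$ divides $Q$, the prime divides $Q$, which contradicts $q_i\equiv1\pmod Q$.

\textbf{Projects:} Block $P_j$ has a project $p=p(j,r,y)$ for every \emph{role} $r\in\{0,1,2,3\}$ and every $y\in[M]$. Its score, \emph{weight} and \emph{offset} are
\[
a(p)=4M+(-1)^ry,\qquad w(p)=\alpha_j\,a(p),\qquad
o(p)=\begin{cases}s_j(y)&\text{if }r=0,\\ S-s_j(y)&\text{if }r=2,\\ 0&\text{if $r$ is odd.}\end{cases}
\]
Its cost is $c(p)=Kw(p)+o(p)$.

\textbf{Groups:} For $r\in\{0,1,2,3\}$, the group $C_r$ consists of all projects with role $r$ or $r+1 \pmod 4$. For $0\le t<g-4$, let $J_t$ be the set of indices $j$ whose $t$-th bit is $1$, and let $G_t=\bigcup_{j\in J_t}P_j$. Put
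\[
\beta(C_r)=8M\sum_j\alpha_j,\qquad \beta(G_t)=16M\sum_{j\in J_t}\alpha_j .
\]
The budgets are $b(F)=K\beta(F)+\eta(F)$, where
\[
\eta(C_0)=\eta(C_3)=T,\qquad \eta(C_1)=\eta(C_2)=kS-T,\qquad \eta(G_t)=kS .
\]
Note that $0\le\eta(F)<K$. Finally, $u=16kM$ and $B=c(P)+b_{\max}$. The bounds on size and time follow directly from these definitions.

\textbf{Correctness:} Suppose that $\sum_j s_j(y_j)=T$, and let $X$ consist of $p(j,r,y_j)$ for all $j$ and $r$. Each block contributes score $8M$ to each $C_r$, and score $16M$ in total. So $a(X)=u$, and $w(X\cap F)=\beta(F)$ for every group $F$. The offsets add up to $T$ in $C_0$ and $C_3$, to $kS-T$ in $C_1$ and $C_2$, and to at most $kS$ in each $G_t$. Thus $X$ is a solution.

\textbf{Soundness:} Let $X$ be a solution. For every group $F$ we have $Kw(X\cap F)\le c(X\cap F)<K(\beta(F)+1)$, and hence $w(X\cap F)\le\beta(F)$. Set
\[
\lambda_{C_r}=1+Q,\qquad \lambda_{G_t}=2^{t+1}Q,\qquad \kappa=2D .
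\]
For $p\in P_j$ we have $\sum_{F\ni p}\lambda_F=2(1+Q)+2jQ=2q_j$, and $2q_jw(p)=\kappa\,a(p)$. Furthermore,
\[
\sum_F\lambda_F\beta(F)=32M(1+Q)\sum_j\alpha_j+32MQ\sum_j j\alpha_j=32M\sum_j q_j\alpha_j=32MkD=\kappa u .
\]
By Lemma~\ref{lem:sat}, $w(X\cap F)=\beta(F)$ for every group $F$.

Fix $r$, and let $z_j=a(X\cap C_r\cap P_j)-8M$. The equation for $C_r$ states that $\sum_j\alpha_jz_j=0$. The number $q_j$ divides $\alpha_i$ for all $i\ne j$ and is coprime to $\alpha_j$, so it divides $z_j$. Since $a(C_r\cap P_j)=8M^2$, we have $|z_j|\le8M^2<q_j$. Therefore $z_j=0$, that is,
\[
a(X\cap C_r\cap P_j)=8M\qquad\text{for all $r$ and $j$.}
\]

Scores lie in $(4M,5M]$ for even roles and in $[3M,4M)$ for odd roles. So the total $8M$ can only come from two projects, one of even role and one of odd role, with the same $y$. Applying this to all four values of $r$, we get $X\cap P_j=\{p(j,r,y_j):0\le r\le3\}$ for some $y_j\in[M]$.

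As the weights meet $\beta$ exactly, the budgets of $C_0$ and $C_2$ give
\[
\sum_j s_j(y_j)\le T\qquad\text{and}\qquad\sum_j\bigl(S-s_j(y_j)\bigr)\le kS-T .
\]
Hence $\sum_j s_j(y_j)=T$.
\end{proof}

Jain \textit{et al.}\ show that \gpb is \FPT{} wrt.\ $g+n$, with a doubly exponential dependence on $g$. Lists of length two show that such a dependence is needed.

\begin{corollary}
\gpb is \NP-hard even when $n=10$ and $g=\log m+1$. It cannot be solved in time $2^{2^{o(g)}}|\calI|^{\Oh(1)}$ for $n=10$, unless every problem in \NP{} can be solved in time $2^{N^{o(1)}}$ on inputs of length $N$.
\end{corollary}
\begin{proof}
Pad a \textsc{Subset Sum} instance with zeros so that the number $k$ of its items $x_j$ is a power of two. Apply Theorem~\ref{thm:from} to the lists $(0,x_j)$. Then $n=10$, $m=8k$ and $2^g=16k$.
\end{proof}

\subsection{From Group-PB to $k$-SUM}

\begin{lemma}[cf.~\cite{VW,NLZ}]\label{lem:ineq}
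For all integers $k\ge1$ and $b\ge0$, one can list at most $k(\log(b+1)+2)$ pairs $(s,z)$ of nonnegative integers with the following property. Nonnegative integers $x_1,\dots,x_k$ satisfy $\sum_jx_j\le b$ if and only if $\sum_j\lfloor x_j/2^s\rfloor=\lfloor b/2^s\rfloor-z$ for some listed pair.
\end{lemma}
\begin{proof}
List the pairs $(0,z)$ with $0\le z<k$, and the pairs $(s,z)$ with $2^s\le b$ and $k\le z<2k$. Let $z_s=\lfloor b/2^s\rfloor-\sum_j\lfloor x_j/2^s\rfloor$. If $z_0\ge0$ then $\sum_jx_j\le b$. If $z_s\ge k$, then $\sum_jx_j<2^s(\sum_j\lfloor x_j/2^s\rfloor+k)\le b$.

Conversely, suppose that $z_0\ge0$. If $z_0<k$, we are done. Otherwise take the largest $s$ with $z_s\ge k$. Then $2^s\le b$ and $z_s\le2z_{s+1}+1<2k$.
\end{proof}

\begin{theorem}\label{thm:to}
Let $k=2^g$. Given an instance of \gpb with $g$ groups, one can construct at most $(k(L+2))^{g+1}$ instances of $k$-SUM, such that the given instance is a yes-instance if and only if one of them is. Their lists have length at most $u+1$, and their numbers have $\Oh((g+1)(g+L))$ bits. For fixed $g$, the construction takes time $(n+m)^3L^{\Oh(g)}$.
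\end{theorem}
\begin{proof}
We start as in~\cite{JSTZ}. For each type $R\subseteq\calF$ and each $\mu\in\{0,\dots,u\}$, let $f_R(\mu)$ be the least cost of a set of projects of type $R$ with utility at least $\mu$. Dynamic programming finds these values with $\Oh((m+k)(u+1))$ arithmetic operations. We discard $\mu$ if no such set exists or if $f_R(\mu)>B$. The instance has a solution if and only if there are values $\mu_R$ with
\[
\sum_R\mu_R=u,\qquad \sum_Rf_R(\mu_R)\le B,\qquad \sum_{R\ni F}f_R(\mu_R)\le b(F)\quad\text{for all }F\in\calF .
\]
For each of the $g+1$ inequalities, choose a pair from Lemma~\ref{lem:ineq}, treating absent terms as zeros. Skip the choices that give a negative right-hand side. Each remaining choice yields $g+2$ equations. Each equation has one term per type $R$, which depends only on $\mu_R$, and all terms and right-hand sides lie in $[0,2^L)$. Using the equations as digits in base $k2^L$ merges them into one equation without carries. This is a $k$-SUM instance with one list per type.
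\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $u+1\le(n+m)^2$, Theorem~\ref{thm:to} gives $\gamma(g)\le\max\{3,2\sigma(2^g)\}\le3\sigma(2^g)$. Theorem~\ref{thm:from} gives $\sigma(2^{g-4})\le\max\{2,\gamma(g)\}\le2\gamma(g)$. Finally, replacing each batch of $16$ lists by the list of its $M^{16}$ sums shows that $\sigma(2^g)\le16\,\sigma(2^{g-4})$.
\end{proof}

The equivalence also holds when time is measured in the total input size.

\begin{corollary}
\gpb can be solved in time $f(g)|\calI|^{o(2^g)}$ for some function $f$ if and only if $k$-SUM can be solved in time $f'(k)(M+L)^{o(k)}$ for some function $f'$.
\end{corollary}
\begin{proof}
For one direction, add lists of zeros until $k$ is a power of two, and use Theorem~\ref{thm:from}. For the other, use Theorem~\ref{thm:to}, which adds only $\Oh(g)=o(2^g)$ to the exponent.
\end{proof}

\section{Approximation Algorithms}\label{sec:apx}

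\subsection{A Nearly Single-Exponential Approximation Scheme}

\begin{theorem}\label{thm:scheme}
There is a deterministic algorithm that, given $\epsilon\in(0,1]$ and an instance of \mgpb with $g\ge2$, finds a $(1+\epsilon)$-approximate solution in time $2^{\Oh(\epsilon^{-2}g\log^2(g/\epsilon))}|\calI|^{\Oh(1)}$. The degree of the polynomial does not depend on $\epsilon$.
\end{theorem}

The difficult part is to replace the $\Oh(g/\epsilon)$ high-score projects of an optimal bundle. Guessing their types would take about $g^2/\epsilon$ bits. We instead guess, for each group, a rough count of how these projects are distributed in the order of their costs. We then guess a few multipliers, from which we compute a safe cost threshold for each replacement.

Throughout the proof we regard $P$ as an additional group with budget $B$, so there are $d=g+1$ groups. Let
\[
\delta=1/\lceil18/\epsilon\rceil,\qquad \Lambda=\lceil\log(d/\delta)\rceil,\qquad K=4\Lambda/\delta^2 .
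\]
Fix an optimal bundle $X^*$, and assume that $U=a(X^*)>0$. A project is \emph{heavy} if its score exceeds $\delta U/d$, and \emph{light} otherwise. Let $H=\{p_1,\dots,p_k\}$ be the heavy projects of $X^*$, where $c(p_1)\ge\dots\ge c(p_k)$. Note that $k<d/\delta$. For each group $F$ and $0\le t\le k$, let $h_F(t)=|F\cap\{p_1,\dots,p_t\}|$.

To \emph{guess} a value means to try all possibilities. The algorithm returns the best feasible bundle found in any branch, and we analyze the branch in which all guesses are right.

\paragraph{Step 1: Colors and scores.}
Guess $U$ and $k$. If $k=0$, go to Step~5 with $Y=\emptyset$. Otherwise guess a coloring $\chi\colon P\to[k]$ with $\chi(p_i)=i$ for all $i$. By~\cite{NSS}, one can construct $2^{\Oh(k)}\log(m+1)$ colorings, in time $2^{\Oh(k)}m^{\Oh(1)}$, such that every $k$-subset of $P$ is colored injectively by one of them. We try each of them with all $k!$ permutations of the colors.

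Guess also $a_i$, the score $a(p_i)$ rounded down to a multiple of $\delta^2U/d$. Then $a_i\ge(1-\delta)a(p_i)$. Apart from a polynomial factor, this step has $2^{\Oh(k\Lambda)}$ branches.

\paragraph{Step 2: Profiles and candidates.}
The \emph{levels} are the integers $0,1,\dots,K$, continued by letting $\lfloor(1+\delta)v\rfloor+1$ follow each level $v\ge K$. There are $\Oh(\Lambda/\delta)$ levels in $[K,k]$. Let $r_F(t)$ be the largest level that is at most $h_F(t)$. Then
\begin{equation}\label{eq:profile}
r_F(t)\le h_F(t)\le(1+\delta)r_F(t),\qquad\text{and}\qquad r_F(t)=h_F(t)\ \text{ if }r_F(t)<K .
\end{equation}
Guess all the functions $r_F$. Each is determined by the first time at which it reaches each level, so there are $(k+1)^{\Oh(d\Lambda/\delta^2)}=2^{\Oh(d\Lambda^2/\delta^2)}$ branches.

For $i\in[k]$, consider the heavy projects $q$ with $\chi(q)=i$ and $a(q)\ge a_i$ that lie in no group $F$ with $r_F(i)=r_F(i-1)<K$. By~\eqref{eq:profile}, $p_i$ is one of them. Keep one cheapest such project of each type, and sort them by nondecreasing cost into a list $\calL_i$. Thus $|\calL_i|\le2^g$. Let $\calL_i^*$ be the prefix of $\calL_i$ formed by the projects of cost at most $c(p_i)$. The algorithm does not know this prefix. It contains a project of the same type as $p_i$.

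A \emph{selection} is a set $Y=\{q_i:i\in J\}$ with $J\subseteq[k]$ and $q_i\in\calL_i$. The $q_i$ are distinct, since their colors differ. The \emph{value} of $Y$ is $\sum_{i\in J}a_i$, which is at most $a(Y)$. Let $N_F(t)=|\{i\in J:i\le t,\ q_i\in F\}|$. We call $Y$ \emph{safe} if $N_F(t)\le r_F(t)$ for all $F$ and $t$.

A \emph{checkpoint} is a pair $(F,t)$ such that $r_F(t)\ge K$, and either $t=k$ or $r_F(t+1)>r_F(t)$. The number of checkpoints is at most $dk$, and it is also $\Oh(d\Lambda/\delta)$.

\begin{lemma}\label{lem:safe}
(a) A selection is safe if $N_F(t)\le r_F(t)$ at every checkpoint. (b) If $Y$ is safe and $q_i\in\calL_i^*$ for all $i\in J$, then $c(Y\cap F)\le c(H\cap F)$ for every group $F$.
\end{lemma}
\begin{proof}
(a) Suppose that $r_F(t)<K$. If $i\le t$ and $q_i\in F$, then $r_F(i)>r_F(i-1)$ by the definition of $\calL_i$. Hence $N_F(t)\le r_F(t)$. If instead $r_F(t)\ge K$, take the last $t'$ with $r_F(t')=r_F(t)$. Then $(F,t')$ is a checkpoint, and $N_F(t)\le N_F(t')\le r_F(t)$.

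(b) Let $\Delta_t=c(p_t)-c(p_{t+1})\ge0$, where $c(p_{k+1})=0$. Summation by parts gives
\[
c(Y\cap F)\le\sum_{i\in J:\,q_i\in F}c(p_i)=\sum_{t=1}^k\Delta_tN_F(t)\le\sum_{t=1}^k\Delta_th_F(t)=c(H\cap F).\qedhere
\]
\end{proof}

\paragraph{Step 3: Cost thresholds.}
We now look for prefixes that lie inside the unknown $\calL_i^*$ and are still rich enough.

\begin{lemma}\label{lem:prefix}
By guessing among $2^{\Oh(d\Lambda^2/\delta)}$ possibilities, we can compute prefixes $\calL_i'\subseteq\calL_i^*$ for which there are probability distributions $\pi_i'$ on $\calL_i'$ satisfying
\[
\sum_{i\le t}\pi_i'(F)\le e^{4\delta}\,r_F(t)\qquad\text{at every checkpoint }(F,t).
\]
Here $\pi_i'(F)$ is the probability that a project drawn from $\pi_i'$ lies in $F$.
\end{lemma}
\begin{proof}
Let $x$ be a nonnegative vector indexed by the checkpoints. For $q\in\calL_i$ define
\[
\omega_x(q)=\exp\Bigl(-\sum_{(F,t):\ q\in F,\ i\le t}x_{F,t}\Bigr),
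\qquad\text{and let}\qquad
\Phi(x)=\sum_{i=1}^k\ln\omega_x(\calL_i^*)+\sum_{(F,t)}(h_F(t)+1)\,x_{F,t}.
\]
Keeping in each $\calL_i^*$ only the project with the type of $p_i$ shows that $\Phi(x)\ge\|x\|_1$. Also $\Phi(0)\le kd$. Hence $\Phi$ attains its minimum over $x\ge0$ at a point $x^*$ with $\|x^*\|_1\le kd$. Let $\pi_i$ be the distribution on $\calL_i^*$ proportional to $\omega_{x^*}$. All partial derivatives of $\Phi$ at $x^*$ are nonnegative. Together with~\eqref{eq:profile} and $r_F(t)\ge K\ge1/\delta$, this gives
\begin{equation}\label{eq:mean}
\sum_{i\le t}\pi_i(F)\le h_F(t)+1\le(1+2\delta)\,r_F(t)\qquad\text{at every checkpoint.}
\end{equation}

Guess the vector $\tilde x$ obtained by rounding each coordinate of $x^*$ down to a multiple of $\ln(1+\delta/(dk))$. Each coordinate has $\Oh(k^2d^2/\delta)=2^{\Oh(\Lambda)}$ possible values. The weights $\omega=\omega_{\tilde x}$ are rational numbers with $(d/\delta)^{\Oh(1)}$ bits. As there are at most $dk$ checkpoints,
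\[
\omega_{x^*}(q)\le\omega(q)\le e^{\delta}\omega_{x^*}(q)\qquad\text{for all }q .
\]

We have $e^{-kd}\le\omega(\calL_i^*)\le2^d$. Guess the integer power $z_i$ of $1+\delta$ with $z_i\le\omega(\calL_i^*)<(1+\delta)z_i$; it has $2^{\Oh(\Lambda)}$ possible values. Let $\calL_i'$ be the shortest prefix of $\calL_i$ with $\omega(\calL_i')\ge z_i$. Then $\calL_i'\subseteq\calL_i^*$. Let $\pi_i'$ be the distribution on $\calL_i'$ proportional to $\omega$. For $q\in\calL_i'$,
\[
\pi_i'(q)\le\frac{(1+\delta)\,\omega(q)}{\omega(\calL_i^*)}\le e^{2\delta}\pi_i(q).
\]
The claimed inequality now follows from~\eqref{eq:mean}. We guessed $\Oh(d\Lambda/\delta)+k$ values, each from $2^{\Oh(\Lambda)}$ possibilities.
\end{proof}

\paragraph{Step 4: Heavy projects.}
Compute a safe selection $Y$ of maximum value among those with $q_i\in\calL_i'$ for all $i\in J$. This is done by dynamic programming over the $(k+1)^{d+1}$ states $(t,(N_F(t))_F)$.

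\begin{lemma}\label{lem:value}
We have $a(Y)\ge(1-8\delta)\,a(H)$.
\end{lemma}
\begin{proof}
Consider a random selection. Independently for each $i$, put $i$ into $J$ with probability $1-6\delta$, and draw $q_i$ from $\pi_i'$. Fix a checkpoint $(F,t)$, and write $r=r_F(t)$. Then $N_F(t)$ is a sum of independent $0/1$ variables with mean $\mu\le(1-6\delta)e^{4\delta}r\le e^{-2\delta}r$. Markov's inequality for $e^{\delta N_F(t)}$, together with $e^\delta-1\le\delta e^\delta$, gives
\[
\Pr[N_F(t)>r]\le\exp\bigl((e^\delta-1)\mu-\delta r\bigr)\le\exp\bigl(-\delta(1-e^{-\delta})r\bigr)\le e^{-\delta^2K/2}\le\delta^2/d^2 .
\]
There are at most $dk\le d^2/\delta$ checkpoints. By Lemma~\ref{lem:safe}(a), the selection is unsafe with probability at most $\delta$.

Let $A=\sum_ia_i$. The expected value of the selection is $(1-6\delta)A$, and unsafe outcomes contribute at most $\delta A$ to it. So some safe selection has value at least $(1-7\delta)A\ge(1-8\delta)a(H)$.
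\end{proof}

\paragraph{Step 5: Light projects.}
Consider the linear program that maximizes utility over fractional choices of light projects, subject to the $d$ residual budgets $b(F)-c(Y\cap F)$. By Lemma~\ref{lem:safe}(b), $X^*\setminus H$ is a feasible point. Compute an optimal vertex. It has at most $d$ fractional coordinates, so rounding them down loses utility at most $\delta U$. Add the resulting projects to $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
The bundle obtained in Step~5 is feasible. By Lemma~\ref{lem:value}, its utility is at least
\[
(1-8\delta)a(H)+a(X^*\setminus H)-\delta U\ge(1-9\delta)U\ge(1-\epsilon/2)U\ge U/(1+\epsilon).
\]
Both the number of branches and the time per branch are at most $2^{\Oh(d\Lambda^2/\delta^2)}|\calI|^{\Oh(1)}$.
\end{proof}

\begin{corollary}\label{cor:ptas}
\mgpb has a PTAS when $g=\Oh(\log|\calI|/(\log\log|\calI|)^2)$, and in particular when $g=\Oh(\log m/(\log\log m)^2)$.
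\end{corollary}

\subsection{Limits of Approximation}

The next result follows from the hardness of set packing over a logarithmic universe, studied by Gadekar~\cite{Gad}. We include a short proof.

\begin{theorem}\label{thm:schemelb}
Let $f$ and $s\ge1$ be computable functions, with $s$ nondecreasing and unbounded. Unless $\FPT=\Wone$, \mgpb has no approximation scheme with running time $2^{f(\epsilon)g/s(g)}|\calI|^{\Oh(1)}$, where the degree of the polynomial is independent of $\epsilon$.
\end{theorem}
\begin{proof}
We reduce from \textsc{Multicolored Clique} with $k$ colors and $N$ vertices, which is \Wone-hard wrt.\ $k$. Name the vertices by strings of $\lceil\log N\rceil$ bits. There is one voter, who approves everything. All costs and group budgets are $1$, and $B=k+\binom k2$. We create a group for each color, a group for each unordered pair of colors, and a group $(i,j,t,z)$ for all distinct colors $i,j$, each bit position $t$, and each $z\in\{0,1\}$. Identical groups are merged.

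A vertex $v$ of color $i$ gives a project in the group of $i$ and in the groups $(i,j,t,v_t)$ for all $j$ and $t$. An edge $vw$ with colors $i\ne j$ gives a project in the group of $\{i,j\}$ and in the groups $(i,j,t,1-v_t)$ and $(j,i,t,1-w_t)$ for all $t$.

A feasible bundle of $B$ projects has one vertex of each color and one edge for each pair of colors. The remaining groups say exactly that the chosen edges join the chosen vertices. So the optimum is $B$ if there is a multicolored clique, and at most $B-1$ otherwise. The choice $\epsilon=1/B$ distinguishes these cases.

Since $g=\Oh(k^2\log N)$, we have $f(\epsilon)g/s(g)\le\log N$ once $N$ exceeds a computable function of $k$. The scheme then takes polynomial time. Smaller instances are solved by brute force.
\end{proof}

For polynomial time, we use geometrically growing costs, a device familiar from unsplittable flow (see, e.g.,~\cite{AR}).

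\begin{theorem}\label{thm:ratio}
For every $\epsilon>0$, it is \NP-hard to approximate \mgpb within a factor $g^{1-\epsilon}$, even when $n=1$ and $g=m$.
\end{theorem}
\begin{proof}
Given a graph on $[N]$, make each vertex $i$ a project with cost $2^i$ and score $1$. Let $F_i$ consist of $i$ and its neighbors $j<i$. Set $b(F_i)=2^i$ and $B=2^{N+1}$.

If $i\in X$, the budget of $F_i$ holds if and only if $X$ contains no smaller neighbor of $i$. If $i\notin X$, it holds in any case, because $\sum_{j<i}2^j<2^i$. So the feasible bundles are exactly the independent sets. The claim follows, since \textsc{Maximum Independent Set} is \NP-hard to approximate within $N^{1-\epsilon}$~\cite{Zuc}.
\end{proof}

\section{Outlook}\label{sec:outlook}

Up to a constant factor in the exponent, solving \gpb exactly with $g$ groups is as hard as $2^g$-SUM. A near-optimal bundle, in contrast, can be found in time nearly single-exponential in $g$. The following gaps remain.

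\begin{enumerate}
\item \textbf{The logarithmic factors:} Theorems~\ref{thm:scheme} and~\ref{thm:schemelb} differ by a factor $\log^2g$ in the exponent. We do not know whether time $2^{f(\epsilon)g}|\calI|^{\Oh(1)}$ is achievable.
\item \textbf{The constant in the exponent:} Our reductions use $2^{g-4}$ and $2^g$ lists. They do not determine the ratio $\gamma(g)/\sigma(2^g)$.
\item \textbf{Unary costs:} The exponent $\Oh(g)$ is optimal unless $k$-\textsc{Clique} and $k$-SUM with numbers below $M^k$ both have exponent $o(k)$. For this case we have no reduction in the opposite direction that preserves the exponent up to a constant factor.
\end{enumerate}

\end{document}
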